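\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\Om}{\mathscr O}
\newcommand{\Ot}{\tilde{\mathscr O}}
\newcommand{\M}{\mathscr M}
\newcommand{\Cl}{\mathscr I(\mathscr O_K)}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\norm}{\mathscr N}
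\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The central value formula for level $p^2$]
{Shimura correspondence for level $p^2$: a short proof of the central
value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2$ and level $p^2$, with $p$ an odd
prime. Pacetti and Tornar\'ia expressed $L(f,1)\,L(f,-pd,1)$ in terms
of the $d$-th coefficient of a combination of ternary theta series.
For odd $d$ they compute the Fourier expansion of a Rankin kernel and
match it with a formula for heights of special points. They reach even
$d$ through two theorems of Waldspurger.

We give a proof which treats all $d$ together and computes neither
the expansion nor the heights. The two sides are compared after
pairing with $f$. The comparison then rests on Poisson summation and
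on the periodicity of $f$ at the cusps $\infty$ and $0$.
\end{abstract}

\maketitle

\section*{Introduction}

Shimura's correspondence \cite{Shimura} takes eigenforms of weight
$3/2$ to eigenforms of weight $2$, and Waldspurger \cite{W81} showed
that the squares of the Fourier coefficients of the former govern the
central values of the quadratic twists of the latter. In prime level,
Gross \cite{Gross} used a definite quaternion algebra to make both the
form of weight $3/2$ and the constant of proportionality explicit.
B\"ocherer and Schulze-Pillot \cite{BSP} obtained such a formula in odd
square-free level. Level $p^2$ was taken up by Pacetti and Tornar\'ia,
who constructed the theta series and conjectured a formula in
\cite{PT1}, and proved it in \cite{PT2}. Our aim is a simpler proof of
their theorem.

More general results have appeared since. Cai, Shu and Tian \cite{CST}
give an explicit height formula which allows the level and the
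discriminant to have common factors. They deduce it from Waldspurger's
period formula \cite{W85} and the local theory of test vectors. Sirolli
and Tornar\'ia \cite{ST1,ST2} construct forms of half-integral weight in
general level, taking height formulas of Zhang and Xue as input. We
assume no formula for central values.

Let $p$ be an odd prime and let $f=\sum a(n)q^n$, with $a(1)=1$, be a
newform of weight $2$ for $\Gamma_0(p^2)$. For a fundamental
discriminant $D$ we write $\varepsilon_D(n)=\kro Dn$. The
normalizations are those of \cite{PT2}:
\[
 L(f,D,s)=\sum_{n\ge1}\frac{\varepsilon_D(n)\,a(n)}{n^s},
 \qquad
 \ip{f,f}=\int_{\Gamma_0(p^2)\backslash\HH}|f(z)|^2\,dx\,dy .
\]

The outline of the proof, here as in \cite{PT2}, is that of Gross. Let
$D=-pd<0$. On one side, the $d$-th coefficient of a ternary theta
series is a height pairing with a sum $\ve s$ of special points
(Proposition~\ref{prop:coefficient}). We get this by fixing a sign at
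$p$, which is the familiar device of oriented embeddings. The special
points then form a single orbit of the class group and need not be
counted. On the other side, Rankin's method writes $L(f,1)L(f,D,1)$ as
the integral of $f$ against $E(z)E(pz)$ in level $p^2d$, where $E$ is
the sum of the binary theta series of discriminant $D$. This classical
unfolding is carried out in the appendix.

The real work is to pass from $E(z)E(pz)$ to the quaternary theta
series $\phi(\ve s,\ve s)$, which has level $p^2$. Following
\cite{GZ}, Pacetti and Tornar\'ia trace the former down to level $p^2$,
evaluate the resulting sums of genus characters, and recover the same
numbers by a count in an explicit order. This is done for odd $D$; even
$D$ requires the results of \cite{W81} and \cite{W91}.

We proceed differently. When the theta series of a lattice is paired
with $f$, only the vectors of integral norm contribute. By Poisson
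summation, the same holds in the dual lattice, up to a factor $p^2$
(Lemma~\ref{lemma:rules}). Using each remark once, we enlarge the
lattices behind $E(z)E(pz)$ until their integral vectors are those of
the quaternionic ideals (Proposition~\ref{prop:enlarge} and
Lemma~\ref{lemma:glue}). The same step shows that the unwanted genera
contribute nothing. The prime $2$ costs only a list of norms modulo $4$
and modulo $8$. With the notation of Sections~\ref{sec:ideals}
and~\ref{sec:order}, the result is as follows.

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $\id p$ be a bilateral $\Ot$-ideal of norm $p$, let
$\ve e_f\in\M(\Ot)^f$ be a non-zero vector fixed by $W_{\id p}$, and
write $\Theta_{\id p}(\ve e_f)=\sum c_nq^n$. For every fundamental
discriminant $D=-pd<0$ with $\kro dp=\chi(\id p)$,
\[
 L(f,1)\,L(f,D,1)=4\pi^2\,\frac{\ip{f,f}}{\ip{\ve e_f,\ve e_f}}\,
 \frac{c_d^2}{\sqrt{pd}} .
\]
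\end{theoremA}

Besides the basic theory of newforms, quaternion orders and theta
series, we quote three results, each stated where it is used: Gauss's
genus theory, Hecke's evaluation of the Eisenstein series of weight
$1$, and multiplicity one for quaternion algebras. The last takes the
place of the dimension formula of Pizer \cite{Pizer} used in
\cite{PT2}.

Some ingredients have precedents. The description of an order by
congruences and the sum over ramified ideals in Lemma~\ref{lemma:glue}
come from \cite{Gross,GZ}; for odd $D$ that lemma is close to a count
in \cite[\S3.1]{PT2}. Lemma~\ref{lemma:rules} is an elementary form of
the equivariance of theta series under the Weil representation. Traces
of theta series to a lower level were studied in general by B\"ocherer,
Funke and Schulze-Pillot \cite{BFSP} and by Kume \cite{Kume}, whose
results we do not need.

\section{Quaternion ideals and quaternary theta series}
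\label{sec:ideals}

The letter $\ell$ denotes a prime, a subscript $\ell$ denotes
completion, and $q^r=e^{2\pi irz}$ for $r\in\Q$.

\subsection{Ideal classes}
Let $B$ be the quaternion algebra over $\Q$ ramified exactly at $p$ and
$\infty$. Write $\norm$ and $\Tr$ for its reduced norm and trace, and
put $\Delta x=(\Tr x)^2-4\norm x$. Choose a maximal order $\Om$ and let
\[
 \Ot=\{x\in\Om : p\mid\Delta x\}
\]
be its suborder of index $p$. A \emph{left ideal} is a lattice
$I\subset B$ such that each $I_\ell$ has the form $\Ot_\ell\,g$ with
$g\in B_\ell^\times$. We write $R_r(I)$ for its right order, $\norm I$
for the greatest common divisor of the norms of its elements, and $[I]$
for its class under right multiplication by $B^\times$. The classes
form a basis of a finite-dimensional real vector space $\M(\Ot)$, on
which the \emph{height pairing}
\[
 \ip{[I],[J]}=\tfrac12\,\#\{x\in B^\times : Ix=J\}
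\]
is an inner product. For $p\nmid m$, the Hecke operator $t_m$ sends
$[I]$ to the sum of the classes of the left ideals $J\subseteq I$ with
$\norm J=m\norm I$. Let $\M(\Ot)^f$ be the subspace on which every
$t_m$ acts as $a(m)$. Finally, define a bilinear map $\phi$ by
\[
 \phi([I],[J])=\frac12\sum_{x\in I^{-1}J}q^{\norm x\norm I/\norm J}.
\]
We use the usual properties of Brandt matrices (see \cite{Pizer} or
\cite[\S1]{PT1}). The $t_m$ commute and are self-adjoint. The series
$\phi(\ve u,\ve v)$ lies in $M_2(\Gamma_0(p^2))$, its coefficient of
$q$ is $\ip{\ve u,\ve v}$, and
$\phi(\ve u,\ve v)|T_m=\phi(\ve u,t_m\ve v)$.

\subsection{Petersson products with theta series}
Let $F$ and $G$ be modular forms of weight $2$ for congruence
subgroups, with $F$ cuspidal. Put
\[
 \ip{F,G}=\frac1{[\Gamma_0(p^2):\Gamma]}
 \int_{\Gamma\backslash\HH}F(z)\,\overline{G(z)}\,dx\,dy ,
\]
where $\Gamma\subseteq\Gamma_0(p^2)$ is any congruence subgroup which
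contains $-1$ and fixes both forms. This does not depend on $\Gamma$,
and $\ip{F|\gamma,G|\gamma}=\ip{F,G}$ for $\gamma\in\mathrm{SL}_2(\Z)$.
If $F$ has an integer period $w$, we may therefore average $G$ over the
translations by multiples of $w$. Thus
\begin{equation}\label{eq:period}
 \ip{F,G}\ \text{ depends only on the terms $q^r$ of $G$ with
 $wr\in\Z$.}
\end{equation}

Let $Q$ be a positive definite quadratic form on a rational vector
space of dimension $4$. For a lattice $X$ in this space, not
necessarily integral, $\theta(X)=\sum_{x\in X}q^{Q(x)}$ is a modular
form of weight $2$ for some congruence subgroup. Let $X^\vee$ and
$\vol X$ be the dual lattice and the covolume of $X$ for the bilinear
form $Q(x+y)-Q(x)-Q(y)$.

\begin{lemma}\label{lemma:rules}
Let $X\subseteq Y$ be lattices.
\begin{enumerate}
\item If every $x\in Y$ with $Q(x)\in\Z$ lies in $X$, then
 $\ip{f,\theta(Y)}=\ip{f,\theta(X)}$.
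\item If every $x\in X^\vee$ with $p^2Q(x)\in\Z$ lies in $Y^\vee$, then
 \[ \ip{f,\theta(Y)}=[Y:X]\,\ip{f,\theta(X)}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:period} with $w=1$. For (2), let
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Poisson
summation gives $\theta(X)|S=-\theta(X^\vee)/\vol X$, so
\[
 \vol X\cdot\ip{f,\theta(X)}=-\ip{f|S,\theta(X^\vee)},
\]
and likewise for $Y$. The form $f|S$ has period $p^2$. By
\eqref{eq:period} and the hypothesis, the right hand side is the same
for $X$ and for $Y$.
\end{proof}

\section{The order of discriminant $p^2$}\label{sec:order}

Let $P$ be the maximal ideal of $\Om_p$, and call its generators
\emph{uniformizers}. Recall that $P^2=p\Om_p$, that
$\Om_p/P=\F_{p^2}$, and that conjugation by a uniformizer induces
$u\mapsto u^p$ on this field \cite[Ch.~II, \S1]{Vigneras}. We have
$\Ot_p=\Z_p+P$, so all of $B_p^\times$ normalizes $\Ot_p$.

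\begin{lemma}\label{lemma:local}
Let $y$ and $y'$ be uniformizers with the same norm. Then
$gyg^{-1}\equiv y'\pmod{P^2}$ for some $g\in B_p^\times$. Moreover,
$gyg^{-1}\equiv y\pmod{P^2}$ if and only if $g\in\Ot_p^\times y^\Z$.
\end{lemma}

\begin{proof}
Write $g=uy^k$ with $u\in\Om_p^\times$. Then
$gyg^{-1}\equiv u^{1-p}y\pmod{P^2}$. On $\F_{p^2}^\times$ the map
$u\mapsto u^{1-p}$ has kernel $\F_p^\times$. Its image is the group of
elements of norm $1$, which contains the residue of $y'y^{-1}$.
\end{proof}

\subsection{Bilateral ideals and forms of weight $3/2$}
Fix a left ideal $\id p$ of norm $p$ which is \emph{bilateral}, that
is, $R_r(\id p)=\Ot$. Then $\id p_\ell=\Ot_\ell$ for $\ell\ne p$, and
\[
 \id p_p=\Ot_p\,\varpi=\Z_p\varpi+P^2
\]
for a uniformizer $\varpi$. The character of $\id p$ is
$\chi(\id p)=\kro{\norm\varpi/p}{p}$. The linear maps $W_{\id p}$ and
$\Theta_{\id p}$ on $\M(\Ot)$ are defined, as in \cite{PT2}, by
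\[
 W_{\id p}[I]=[\id pI],\qquad
 \Theta_{\id p}([I])=\frac12\sum_{x\in(\Z+I^{-1}\id pI)/\Z}
 q^{-\Delta x/p}.
\]
Since $W_{\id p}$ changes ideals only at $p$, it commutes with the
$t_m$.

\subsection{Multiplicity one}
Let $\widehat B^\times$ be the group of finite id\`eles of $B$. The
space of smooth functions on $\widehat B^\times/B^\times$ is a direct
sum of irreducible representations $\bigotimes_\ell\pi_\ell$ of
$\widehat B^\times$, and no two summands have isomorphic components at
almost all $\ell$. This is the strong multiplicity one theorem for
$B^\times$; see \cite[\S\S14--16]{JL} and \cite[\S\S5, 10]{Gelbart}.

\begin{lemma}\label{lemma:multone}
The vectors of $\M(\Ot)^f$ fixed by $W_{\id p}$ form a space of
dimension at most $1$.
\end{lemma}

\begin{proof}
The height pairing identifies $\M(\Ot)\otimes\C$ with the functions on
$\widehat B^\times/B^\times$ which are left invariant under every
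$\Ot_\ell^\times$. The centre acts trivially on them. For $\ell\ne p$,
the $\Ot_\ell^\times$-fixed vectors of a component $\pi_\ell$ occurring
here form a line, and the eigenvalue of $t_\ell$ on this line
determines $\pi_\ell$. So $\M(\Ot)^f\otimes\C$, if non-zero, is the
space of $\Ot_p^\times$-fixed vectors in a single $\pi_p$. As
$\Ot_p^\times$ is normal, this is all of $\pi_p$, an irreducible
representation of $B_p^\times/\Q_p^\times\Ot_p^\times$.

This group is generated by $\varpi$, which acts as $W_{\id p}$, and by
the cyclic subgroup $\F_{p^2}^\times/\F_p^\times$ of index $2$. Hence
$\dim\pi_p\le2$, and $\dim\pi_p=1$ if $\varpi$ acts trivially.
\end{proof}

\section{Special points of discriminant $-pd$}\label{sec:special}

Fix a fundamental discriminant $D=-pd<0$, odd or even, with
$\kro dp=\chi(\id p)$. This condition lets us scale $\varpi$ by an
element of $\Z_p^\times$ so that $\norm\varpi=pd$.

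Since $p$ ramifies in the imaginary field $\Q(\sqrt D)$, we can choose
$\delta\in B$ with $\delta^2=D$. It is a uniformizer of $B_p$ of norm
$pd$. Let $K=\Q(\delta)$, with ring of integers $\Om_K=\Z[\omega]$,
where $\omega=(D+\delta)/2$, and with class group $\Cl$. There are no
cusp forms of weight $2$ for $\Gamma_0(9)$, so $p>3$ and
$\Om_K^\times=\{\pm1\}$. Factor $\delta\Om_K=\id p_K\id d$, where
$\id p_K$ has norm $p$ and $\id d$ has norm $d$. The letters
$\id a,\id b,\id c$ denote fractional ideals of $K$.

\subsection{Special points and Fourier coefficients}
For a left ideal $I$ with $I_p=\Ot_p\,g$, put
$\varpi_I=g^{-1}\varpi g$. By Lemma~\ref{lemma:local}, its class modulo
$P^2$ does not depend on $g$.

\begin{definition}
A left ideal $I$ is \emph{special} if $\Om_K\subseteq R_r(I)$ and
$\varpi_I\equiv\delta\pmod{P^2}$.
\end{definition}

\begin{lemma}\label{lemma:orbit}
Special ideals exist, and the group of fractional ideals of $K$ acts
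simply transitively on them by right multiplication.
\end{lemma}

\begin{proof}
We have $\Om_K\subset\Ot_\ell$ for almost all $\ell$, so we may argue
one prime at a time. For $\ell\ne p$, identify $\Ot_\ell$ with
$M_2(\Z_\ell)$. The local left ideals $\Ot_\ell\,g$ correspond
bijectively to the lattices $\Z_\ell^2\,g$ in $\Q_\ell^2$, which is a
free $K_\ell$-module of rank one. The condition at $\ell$ says that the
lattice is stable under $\Om_{K,\ell}$. Such lattices are permuted
simply transitively by $K_\ell^\times/\Om_{K,\ell}^\times$.

At $p$ the right order is always $\Ot_p$, and it contains
$\Om_{K,p}=\Z_p[\delta]$. The remaining condition is
$g\delta g^{-1}\equiv\varpi\pmod{P^2}$. By Lemma~\ref{lemma:local} it
has a solution $g_0$, and the set of all solutions is
$g_0\Ot_p^\times\delta^\Z=\Ot_p^\times g_0\,\delta^\Z$.
\end{proof}

Fix a special ideal $I_0$ and put
\[
 \ve s=\sum_{[\id a]\in\Cl}[I_0\id a]\ \in\M(\Ot).
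\]

\begin{proposition}\label{prop:coefficient}
We have $W_{\id p}\ve s=\ve s$. For every $\ve e\in\M(\Ot)$, the
coefficient of $q^d$ in $\Theta_{\id p}(\ve e)$ is $\ip{\ve e,\ve s}$.
\end{proposition}

\begin{proof}
If $I$ is special and $I_p=\Ot_p\,g$, then $\varpi g\in(1+P)g\delta$.
So $\id pI=I\id p_K$, which gives the first claim.

For the second, take $\ve e=[I]$ with $I$ any left ideal. The map
$x\mapsto y=2x-\Tr x$ is a bijection from
$\{x\in R_r(I)/\Z:\Delta x=D\}$ onto the set of $y\in B$ with $y^2=D$
and $(D+y)/2\in R_r(I)$. The lattice $\Z+I^{-1}\id pI$ agrees with
$R_r(I)$ away from $p$, and at $p$ it is $\Z_p+\Z_p\varpi_I+P^2$. Since
$y\in P$, it contains $x$ exactly when $y\in\Z_p\varpi_I+P^2$. Since
$\norm y=\norm\varpi_I$, this means $y\equiv\pm\varpi_I\pmod{P^2}$. The
two signs are exchanged by $y\mapsto-y$. Hence the coefficient of $q^d$
is the number of $y\in B$ such that
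\begin{equation}\label{eq:y}
 y^2=D,\qquad (D+y)/2\in R_r(I),\qquad y\equiv\varpi_I\pmod{P^2}.
\end{equation}

By the Skolem--Noether theorem, $b\mapsto y=b\delta b^{-1}$ is a
bijection from $B^\times/K^\times$ onto the solutions of $y^2=D$. The
other two conditions in \eqref{eq:y} say that $Ib$ is special. Fix
representatives $\id a$ for $\Cl$. By Lemma~\ref{lemma:orbit}, each
coset with $Ib$ special contains exactly two elements $\pm b$ for which
$Ib$ is one of the ideals $I_0\id a$. The number of such cosets is
therefore $\sum_{\id a}\frac12\#\{b:Ib=I_0\id a\}=\ip{[I],\ve s}$.
\end{proof}

\subsection{The right order of a special ideal}
Let $R=R_r(I_0)$. Write $B=K\oplus Kj$, where $j\alpha=\bar\alpha j$
for $\alpha\in K$, so that
$\norm(\alpha+\beta j)=\norm\alpha+\norm\beta\norm j$. Define a
fractional ideal $\id m$ by $R\cap Kj=\id mj$. We describe $R$ at each
prime $\ell$, abbreviating $\Om_{K,\ell}$ to $O$.

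Let $\ell=p$. The order $R_p=\Ot_p$ is stable under conjugation by
$\delta$, which acts as $+1$ on $K_p$ and as $-1$ on $K_pj$. As $p$ is
odd,
\begin{equation}\label{eq:Rp}
 R_p=O\oplus\id m_pj .
\end{equation}
On $K_pj$ we have $\Delta=-4\norm$, so $\id m_pj=K_pj\cap P$. This
contains a uniformizer, namely $\delta^kj$ for a suitable $k$.

Let $\ell\ne p$. Then $R_\ell$ is the endomorphism ring of a
$\Z_\ell$-lattice of rank two, which is free of rank one over $O$. So
we may identify $B_\ell=\End_{\Q_\ell}(K_\ell)$ and
$R_\ell=\End_{\Z_\ell}(O)$, with $K_\ell$ acting by multiplication. Let
$\iota\in B_\ell$ be the conjugation of $K_\ell$. Then
$K_\ell j=K_\ell\iota$, $\id m_\ell j=O\iota$ and $\norm\iota=-1$. The
element $\alpha-\beta\iota$ sends $1$ to $\alpha-\beta$ and $\omega$ to
$(\alpha-\beta)\omega+\beta\delta$. Hence
\begin{equation}\label{eq:Rl}
 R_\ell=\{\alpha-\beta\iota\;:\;\alpha,\beta\in\delta^{-1}O,\ \
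 \alpha\equiv\beta\bmod O\}.
\end{equation}
From the local descriptions of $\id mj$ we read off that
\begin{equation}\label{eq:m}
 \norm\id m\,\norm j=p,\qquad\text{and}\qquad
 -\norm j\in\norm(K_\ell^\times)\ \text{ for }\ell\ne p .
\end{equation}

Let $\calD$ be the set of square-free ideals dividing $\id d$. It has
$2^t$ elements, where $t$ is the number of primes dividing $d$.

\begin{lemma}\label{lemma:glue}
Given $\id a$ and $\id b$, put
$\id c=\id b^{-1}\bar{\id b}\,\bar{\id a}\,\id m$. If $x\in B$ and
$\norm x/\norm\id a\in\Z$, then
\[
 \#\{\id r\in\calD: x\in(\id{br})^{-1}R\,\id{abr}\}
 =\#\{\id r\in\calD: x\in\id d^{-1}\id a\oplus\id r\id d^{-1}\id c\,j\}.
\]
\end{lemma}

\begin{proof}
The lattices on the two sides arise from $\id r^{-1}R\,\id r$ and
$\id d^{-1}\oplus\id r\id d^{-1}\id m\,j$ on multiplying by
$\id b^{-1}$ on the left and by $\id{ab}$ on the right. Both counts are
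products of local counts, and ideals are locally principal. So it is
enough to compare the local counts when $\id a=\id b=\Om_K$, for
$x\in B_\ell$ with $\norm x\in\Z_\ell$. If $\ell\nmid d$, the two local
lattices are equal by \eqref{eq:Rp} and \eqref{eq:Rl}.

Let $\ell\mid d$ and write $x=\alpha-\beta\iota$. Let $\lambda$ be a
prime element of $O$ and put $\sigma=\lambda/\bar\lambda$, so that
$\lambda x\lambda^{-1}=\alpha-\sigma\beta\iota$. Both local counts
vanish unless $\alpha,\beta\in\delta^{-1}O$, which we now assume. By
\eqref{eq:Rl}, the left count is the number of true statements among
\begin{equation}\label{eq:two}
 \alpha\equiv\beta\bmod O,\qquad \alpha\equiv\sigma\beta\bmod O .
\end{equation}
The right count is $2$ if $\beta\in\lambda\delta^{-1}O$, and $1$
otherwise. Since $O=\Z_\ell[\lambda]$, we have
$(\lambda-\bar\lambda)O=\delta O$, and therefore
\begin{equation}\label{eq:fixed}
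 \sigma\beta\equiv\beta\bmod O\iff\beta\in\lambda\delta^{-1}O .
\end{equation}
It remains to see that $\norm\alpha-\norm\beta\in\Z_\ell$ forces at
least one of the congruences \eqref{eq:two}. Multiplying by $\delta$,
we must show that the norm map $O/\delta O\to\Z_\ell/D\Z_\ell$, which
is constant on the orbits of multiplication by $\sigma$, separates
these orbits.

Let $n=\#(O/\delta O)$, so $n=\ell$ for odd $\ell$, and $n=4$ or $8$
for $\ell=2$. Multiplication by $\sigma$ is an involution of
$O/\delta O$, because $\sigma^2=u/\bar u\equiv1\pmod\delta$ for the
unit $u=\lambda^2/\ell$. It has $n/\ell$ fixed points by
\eqref{eq:fixed}. The number of orbits is thus $(\ell+1)/2$, $3$ or
$6$, respectively. The norm takes that many values:
\begin{itemize}
\item for odd $\ell$, the squares modulo $\ell$;
\item for $n=4$, the values $0$, $1$ and $\norm\lambda\equiv2$;
\item for $n=8$, the values $k^2$ and $\norm(k+\delta/2)=k^2-D/4$ with
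 $k=0,1,2$, which are distinct modulo $8$ since $D/4\equiv2\pmod4$.
 \qedhere
\end{itemize}
\end{proof}

\subsection{Special points and binary theta series}
The series
$\theta_{\id a}(z)=\sum_{\alpha\in\id a}q^{\norm\alpha/\norm\id a}$
depends only on the class of $\id a$. It is a modular form of weight
$1$, level $|D|$ and character $\varepsilon_D$. Put
\[
 E=\sum_{[\id a]\in\Cl}\theta_{\id a},\qquad
 A(\id a,\id c)=\ip{f,\ \theta_{\id a}(z)\,\theta_{\id c}(pz)} .
\]
Given any $\id a$ and $\id c$, consider on $K\oplus K$ the quadratic
form and the lattices
\[
 Q(\alpha,\beta)=\frac{\norm\alpha}{\norm\id a}
 +p\,\frac{\norm\beta}{\norm\id c},\qquad
 X_{\id r}=\id d^{-1}\id a\oplus\id r\id d^{-1}\id c\quad(\id r\in\calD).
\]
Note that $A(\id a,\id c)=\ip{f,\theta(\id a\oplus\id c)}$.

\begin{proposition}\label{prop:enlarge}
For every $\id r\in\calD$,
\[
 \ip{f,\theta(X_{\id r})}=\frac d{\norm\id r}\,A(\id a,\id c).
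\]
\end{proposition}

\begin{proof}
Each prime $\ell\mid d$ ramifies in $K$. So a fractional ideal whose
norm is integral at $\ell$ is itself integral at $\ell$. We use this
once for each inclusion in
\[
 \id a\oplus\id c\ \subseteq\ Y:=\id d^{-1}\id a\oplus\id c
 \ \subseteq\ X_{\id r}.
\]
If $(\alpha,\beta)\in Y$ and $Q(\alpha,\beta)\in\Z$, then
$\norm\alpha/\norm\id a\in\Z$, so $\alpha\in\id a$. By
Lemma~\ref{lemma:rules}(1), $\ip{f,\theta(Y)}=A(\id a,\id c)$.

Next, since the different of $K$ is $\id p_K\id d$,
\[
 Y^\vee=\id p_K^{-1}\id a\oplus\id p_K^{-3}\id d^{-1}\id c,\qquad
 X_{\id r}^\vee=\id p_K^{-1}\id a\oplus\id p_K^{-3}\id r^{-1}\id c .
\]
If $(\alpha,\beta)\in Y^\vee$ and $p^2Q(\alpha,\beta)\in\Z$, then
$\norm\beta/\norm\id c\in\Z[1/p]$. So $\beta\in\id p_K^{-3}\id c$, and
$(\alpha,\beta)\in X_{\id r}^\vee$. Lemma~\ref{lemma:rules}(2) now
applies, with $[X_{\id r}:Y]=d/\norm\id r$.
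\end{proof}

We recall two facts of genus theory \cite[Ch.~3, \S8]{BS}. The kernel
of squaring on $\Cl$ has order $2^t$. The class of an ideal is a square
if and only if its norm lies in $\norm(K_\ell^\times)$ for every
$\ell\mid d$. (The condition at $p$ follows from these by the product
formula.) The cosets of the subgroup of squares are the \emph{genera}.

\begin{corollary}\label{cor:genus}
If $A(\id a,\id c)\ne0$, then $\id c$ lies in the genus of $\id{am}$.
\end{corollary}

\begin{proof}
Let $\ell\mid d$, and let $\id l$ be the prime of $K$ above it. By
Proposition~\ref{prop:enlarge},
$\ip{f,\theta(X_{(1)})}\ne\ip{f,\theta(X_{\id l})}$. By
Lemma~\ref{lemma:rules}(1), some
$(\alpha,\beta)\in X_{(1)}\setminus X_{\id l}$ has
$Q(\alpha,\beta)\in\Z$. Here $p\norm\beta/\norm\id c$ has the same
$\ell$-adic valuation as $1/d$. Dividing $Q(\alpha,\beta)$ by it, we
find
\[
 -\frac{\norm\id c}{p\norm\id a}\,\norm(\alpha/\beta)\in1+d\Z_\ell .
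\]
The group $1+d\Z_\ell$ consists of norms from $K_\ell$, because
$\varepsilon_D$ has conductor $|D|$. By \eqref{eq:m}, $-p/\norm\id m$
is a norm from $K_\ell$ as well. Hence so is
$\norm\id c/\norm(\id{am})$.
\end{proof}

\begin{theorem}\label{thm:comparison}
We have
\[
 2\,\ip{f,\phi(\ve s,\ve s)}
 =\int_{\Gamma_0(p^2d)\backslash\HH}f(z)\,\overline{E(z)E(pz)}\,dx\,dy .
\]
\end{theorem}

\begin{proof}
Put
\[
 \nu=\sum_{\id r\in\calD}\frac d{\norm\id r}
 =d\prod_{\ell\mid d}\Bigl(1+\frac1\ell\Bigr)
 =[\Gamma_0(p^2):\Gamma_0(p^2d)] .
\]
Let $\id a,\id b,\id c$ be as in Lemma~\ref{lemma:glue}. By
\eqref{eq:m} we have
$\norm(\alpha+\beta j)/\norm\id a=Q(\alpha,\beta)$. Also
$(I_0\id{br})^{-1}I_0\id{abr}=(\id{br})^{-1}R\,\id{abr}$. So that lemma
says that the series
$2\sum_{\id r}\phi([I_0\id{br}],[I_0\id{abr}])$ consists of the terms
of $\sum_{\id r}\theta(X_{\id r})$ with integral exponent. By
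\eqref{eq:period} and Proposition~\ref{prop:enlarge},
\[
 2\sum_{\id r\in\calD}\ip{f,\phi([I_0\id{br}],[I_0\id{abr}])}
 =\nu\,A(\id a,\id c).
\]
Sum over $[\id b]\in\Cl$. On the left, each of the $2^t$ ideals
$\id r$ gives the same total. On the right,
$[\id c]=[\id{am}][\id{ab}]^{-2}$ runs $2^t$ times through the genus of
$\id{am}$, and $A(\id a,\id c)$ vanishes outside this genus by
Corollary~\ref{cor:genus}. Therefore
\[
 2\sum_{[\id b]\in\Cl}\ip{f,\phi([I_0\id b],[I_0\id{ab}])}
 =\nu\sum_{[\id c]\in\Cl}A(\id a,\id c).
\]
Summing over $[\id a]$ gives
$2\ip{f,\phi(\ve s,\ve s)}=\nu\,\ip{f,E(z)E(pz)}$. This is the claim,
since $E(z)E(pz)$ is modular for $\Gamma_0(p^2d)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{theorem}[Main Theorem of \cite{PT2}]\label{thm:main}
Let $p$ be an odd prime and $f$ a newform of weight $2$ for
$\Gamma_0(p^2)$. Let $\id p$ be a bilateral $\Ot$-ideal of norm $p$,
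let $\ve e_f\in\M(\Ot)^f$ be a non-zero vector fixed by $W_{\id p}$,
and write $\Theta_{\id p}(\ve e_f)=\sum c_nq^n$. For every fundamental
discriminant $D=-pd<0$ with $\kro dp=\chi(\id p)$,
\[
 L(f,1)\,L(f,D,1)=4\pi^2\,\frac{\ip{f,f}}{\ip{\ve e_f,\ve e_f}}\,
 \frac{c_d^2}{\sqrt{pd}} .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:comparison} and Proposition~\ref{prop:rankin} give
\[
 L(f,1)\,L(f,D,1)=\frac{4\pi^2}{\sqrt{pd}}\,\ip{f,\phi(\ve s,\ve s)} .
\]
Decompose $\ve s$ along the common eigenspaces of the $t_m$, and let
$\ve s_f$ be its component in $\M(\Ot)^f$. For any other component
$\ve s'$, the form $\phi(\ve s,\ve s')$ lies in a Hecke eigenspace
different from that of $f$, so it is orthogonal to $f$. Since $f$ is a
newform, its own eigenspace in $M_2(\Gamma_0(p^2))$ is $\C f$.
Comparing coefficients of $q$, we get
$\phi(\ve s,\ve s_f)=\ip{\ve s,\ve s_f}\,f$. Thus
\[
 \ip{f,\phi(\ve s,\ve s)}=\ip{f,f}\,\ip{\ve s,\ve s_f}.
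\]
By Proposition~\ref{prop:coefficient}, $W_{\id p}$ fixes $\ve s$, hence
also $\ve s_f$. So $\ve s_f$ is a multiple of $\ve e_f$ by
Lemma~\ref{lemma:multone}. The same proposition gives
$\ip{\ve e_f,\ve s_f}=\ip{\ve e_f,\ve s}=c_d$. Therefore
$\ve s_f=c_d\,\ve e_f/\ip{\ve e_f,\ve e_f}$ and
$\ip{\ve s,\ve s_f}=c_d^2/\ip{\ve e_f,\ve e_f}$.
\end{proof}

\appendix
\section{Rankin's integral}

We keep the notation of Section~\ref{sec:special}. The computation
below is classical; compare \cite[Ch.~IV, \S1]{GZ}. Let
$r(n)=\sum_{k\mid n}\varepsilon_D(k)$ be the number of ideals of norm
$n$ in $\Om_K$, and let $h=\#\Cl$. Then $E=h+2\sum_{n\ge1}r(n)q^n$. For
$\operatorname{Re}s>1/2$ put
\[
 E_s(z)=\frac12\sum_{\substack{(m,n)\ne(0,0)\\ D\mid m}}
 \frac{\varepsilon_D(n)}{mz+n}\,\frac{y^s}{|mz+n|^{2s}} .
\]
By a theorem of Hecke (see \cite[\S7.2]{Miyake}), $E_s(z)$ extends to
an entire function of $s$, of polynomial growth at the cusps locally
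uniformly in $s$, and
\[
 E_0(z)=L(\varepsilon_D,1)+\frac{2\pi}{\sqrt{|D|}}\sum_{n\ge1}r(n)q^n .
\]
The class number formula $L(\varepsilon_D,1)=\pi h/\sqrt{|D|}$ turns
this into $E_0=\pi E/\sqrt{|D|}$.

\begin{proposition}\label{prop:rankin}
We have
\[
 L(f,1)\,L(f,D,1)=\frac{2\pi^2}{\sqrt{pd}}
 \int_{\Gamma_0(p^2d)\backslash\HH}f(z)\,\overline{E(z)E(pz)}\,dx\,dy .
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma_0(p^2d)$, and let $\Gamma_\infty$ be the stabilizer
of $\infty$ in $\Gamma$. The series $E_s(pz)$ is $p^s$ times the series
above with $D\mid m$ replaced by $p^2d\mid m$. In a non-zero term $n$
is prime to $D$, hence to $p^2d$. Extracting $\gcd(m,n)$ therefore
gives
\[
 E_s(pz)=p^sL(\varepsilon_D,2s+1)
 \sum_{\gamma=\left(\begin{smallmatrix}*&*\\m&n\end{smallmatrix}\right)
 \in\Gamma_\infty\backslash\Gamma}
 \frac{\varepsilon_D(n)}{mz+n}\,(\operatorname{Im}\gamma z)^s .
\]
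For large $\operatorname{Re}s$ we may unfold:
\begin{align*}
 \int_{\Gamma\backslash\HH}f(z)\,&\overline{E(z)E_{\bar s}(pz)}\,dx\,dy
 =p^sL(\varepsilon_D,2s+1)\int_0^\infty\!\!\int_0^1
 f\,\overline E\,y^s\,dx\,dy\\
 &=\frac{2p^s\,\Gamma(s+1)}{(4\pi)^{s+1}}\,
 L(\varepsilon_D,2s+1)\sum_{n\ge1}\frac{a(n)r(n)}{n^{s+1}}\\
 &=\frac{2p^s\,\Gamma(s+1)}{(4\pi)^{s+1}}\,L(f,s+1)\,L(f,D,s+1).
\end{align*}
The last step follows on multiplying out the two $L$-series with the
Hecke relation
$a(m)a(n)=\sum_{k\mid(m,n),\,p\nmid k}k\,a(mn/k^2)$. Now continue both
sides to $s=0$ and use $E_0=\pi E/\sqrt{pd}$.
\end{proof}

\end{document}
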